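# Exact results on the Newton-Raphson basins of attraction in the electromagnetic Copenhagen problem

Claude

*Autonomous unpublished manuscript*

## Abstract

The Newton-Raphson basins of attraction of the Copenhagen problem with two magnetic dipoles have so far been known from scans of finite grids. We study them analytically, as the ratio $\lambda$ of the magnetic moments varies. The number of planar equilibrium points is determined for every $\lambda>0$, with exact expressions for the critical ratios $\lambda_1<\lambda_2$. For every $\lambda\ge 1/2000$ we prove that the basin of the central point $L_1$ contains all distant initial conditions, and that its boundary cannot be covered by countably many curves of finite length. The Hausdorff dimension of this boundary tends to $2$, the largest possible value, as $\lambda$ increases to $\lambda_1$. Two conclusions drawn from the numerical work turn out to fail in general. For small $\lambda$ the unbounded basin belongs to $L_2$. For every $k\ge2$ there is an interval of ratios above $\lambda_2$ in which an open set of initial conditions is attracted by a cycle of period $k$.

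## 1. Introduction

The Copenhagen problem is the circular restricted three-body problem with primaries of equal mass [1]. If the primaries carry magnetic dipoles and the third body is a charged particle, it becomes a case of the magnetic-binary problem [2]. Kalvouridis and Gousidou-Koutita [3] computed the equilibrium points of this model and their basins of attraction under two root-finding methods.

The most detailed description of the Newton-Raphson basins that we know is due to Zotos [4] (hereafter Paper I). From grids of initial conditions, tabulated for $1/2000\le\lambda\le20$, that paper draws four conclusions:

- There are three, seven or five equilibrium points, with transitions at $\lambda_1\approx2.5775$ and $\lambda_2\approx10.8861$.
- Only the basin of $L_1$ extends to infinity.
- The basin boundaries are fractal.
- Non-converging initial conditions exist only for $\lambda<\lambda_1$.

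Later work on other versions of the Copenhagen problem [5, 6] and on measuring basin boundaries [7] is also numerical. We know of no proof of any of the four statements. Here we prove the first. We prove the second for $\lambda\ge1/2000$ and disprove it for small $\lambda$. We prove two precise forms of the third, and we disprove the fourth.

Several of our tools come from the general theory of Newton's method. In one real variable, Cantor sets of non-converging points go back to Barna [8], and symbolic descriptions to Saari and Urenko [9]. Finding attracting cycles by following a free critical point is the idea of Curry, Garnett and Sullivan [10]. In two variables, polynomial systems were studied by Hubbard and Papadopol [11] and, largely numerically, by De Leo [12], including the chaotic motion left behind by a pair of complex roots. The notion of a focal point is due to Bischi, Gardini and Mira [13]. The stretching of paths that we use comes from the theory of topological horseshoes [14, 15].

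Section 2 fixes the model and Section 3 classifies its equilibrium points. Section 4 contains the results on the basins. Section 5 collects the conclusions, and Section 6 lists the questions left open.

## 2. The mathematical model

In the rotating frame, with unit angular velocity, the dipoles sit at $P_i=(c_i,0)$, where $c_1=1/2$ and $c_2=-1/2$. Their moments are normal to the plane, with magnitudes $m_1=1$ and $m_2=\lambda>0$. Put $z=(x,y)$ and $r_i=|z-P_i|$. The potential is

$$U=\frac{|z|^2}{2}+W,\qquad W=\sum_{i=1}^2m_i\left(\frac1{r_i}+\frac{c_i(x-c_i)}{r_i^3}\right).\tag{1}$$

This is Eqs. (2)–(3) of Paper I. The two distances in Eq. (4) of that paper must be interchanged for its vector potential to be that of dipoles at the primaries. With this reading we recover its critical ratios.

An equilibrium point is a zero of $\nabla U$ in the plane. It is *non-degenerate* if the Hessian $H$ of $U$ is invertible there.

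On the $x$-axis write $g(x)=U_x(x,0)$ and $s_i=\operatorname{sgn}(x-c_i)$. Differentiation gives

$$\begin{aligned}
g&=x-\frac{x+\frac12}{r_1^3}-\lambda\frac{x-\frac12}{r_2^3},\\
g'&=1+s_1\frac{2x+2}{r_1^4}+\lambda s_2\frac{2x-2}{r_2^4},\qquad
g''=-\frac{9+6x}{r_1^5}+\lambda\frac{9-6x}{r_2^5}.
\end{aligned}\tag{2}$$

On the axis, both $W_{xx}$ and $-2W_{yy}$ equal $\sum m_i\left(2r_i^{-3}+6c_i(x-c_i)r_i^{-5}\right)$. Hence

$$H(x,0)=\operatorname{diag}\left(g',\ \frac{3-g'}2\right).\tag{3}$$

We denote by $I$ the open segment between the primaries.

## 3. Parametric variation of the equilibrium points

For $r>0$ define

$$\begin{aligned}
R(r)&=25r^{10}-16r^7+36r^5-32r^4+36r^2,\\
\sigma(r)&=\frac{5r^5+2r^2+\sqrt{R(r)}}9,\qquad
\ell(r)=\left(\frac{3\sigma}{2r^5}-1\right)(\sigma+1-r^2)^{3/2}.
\end{aligned}\tag{4}$$

Let $r_*=1.425\ldots$ be the only positive root of $4r^4+r^3-8r-8$. It satisfies $2<r_*^3<3$. Put

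$$\lambda_1=\min_{0<r\le r_*}\ell(r),\qquad \lambda_2=\frac{(1+r_*)^4(1+r_*^3)}{3r_*^4}=10.886\ldots$$

In particular $\lambda_1\le\ell(1)=\frac43\left(\frac{14}9\right)^{3/2}=2.586\ldots$, consistent with Paper I.

**Theorem 1.** *For every $\lambda>0$ there are exactly three collinear equilibrium points: $L_1\in I$, $L_2$ with $x>3/2$, and $L_3$ with $x<-1/2$. We have $1<\lambda_1<\lambda_2$, and the total number of equilibrium points is*

- *three for $\lambda<\lambda_1$;*
- *seven for $\lambda_1<\lambda<\lambda_2$;*
- *five for $\lambda=\lambda_1$ and for $\lambda\ge\lambda_2$.*

*All of them are non-degenerate unless $\lambda\in\{\lambda_1,\lambda_2\}$. For $\lambda=\lambda_1$, the Hessian at each non-collinear point has rank one. If the unit vector $e$ spans its kernel, then*

$$k_1=\tfrac12D^3U(e,e,e),\qquad k_2=-e\cdot\partial_\lambda\nabla U\qquad\text{satisfy}\qquad k_1k_2>0.\tag{5}$$

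**Proof.** *Step 1: collinear points.* We use (2). On $x<-1/2$ we have $g'>0$, and $g$ runs from $-\infty$ to $+\infty$. On $I$ we have $g'<0$, and $g$ runs from $+\infty$ to $-\infty$. Finally, $g<0$ on $(1/2,3/2]$, while $g'>0$ for $x\ge1$ and $g\to+\infty$. So $g$ has exactly three zeros, all simple.

*Step 2: reduction to one parameter.* The map $(x,y^2)\mapsto(r_1,r_2)$ has non-zero Jacobian, and

$$4U=\frac{3r_1^2+r_2^2-1}{r_1^3}+\lambda\frac{3r_2^2+r_1^2-1}{r_2^3}+r_1^2+r_2^2-\frac12 .$$

Put $r=r_1$, $p=r^{-3}$, $q=1+\lambda r_2^{-3}$ and $\sigma=r_1^2+r_2^2-1$. The derivatives of $U$ with respect to $r_1$ and $r_2$ vanish exactly when

$$3\sigma=2r_1^5q,\qquad 3\lambda\sigma=2r_2^5(1+p).\tag{6}$$

Off the axis, (6) describes the equilibrium points. On the axis it describes those with $U_{yy}=0$, which by Step 1 are the degenerate ones.

Let $a=p/(1+p)$, $b=1-1/q$ and $\kappa=q/(1+p)$. Then (6) reads

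$$\alpha:=\frac{2r_1^2}\sigma=\frac{3a}\kappa,\qquad \beta:=\frac{2r_2^2}\sigma=3b\kappa .$$

The definition of $\sigma$ says that $\alpha+\beta-2=2/\sigma=\alpha p^{2/3}$. This is

$$q(q-1)-(1+p)\left(\tfrac23q+p^{5/3}-p\right)=0,\tag{7}$$

or equivalently

$$(1+p)\kappa^2-\tfrac13(5+2p)\kappa+p-p^{5/3}=0.\tag{8}$$

Since $p\le\frac35p^{5/3}+\frac25$, the left side of (7) is negative at $q=1$ and at $q=1+p$. Hence for each $r$ there is exactly one root $q>1$. It is simple and has $\kappa>1$.

Conversely, this root gives a solution of (6) through $\sigma=2qr^5/3$, $r_2^2=\beta\sigma/2$ and $\lambda=(q-1)r_2^3$. Solving the quadratic yields $\sigma=\sigma(r)$ and $\lambda=\ell(r)$.

From $\kappa>1$ we get $b>a$, hence $r_2>r_1$ and $\ell(r)>(r_2/r_1)^3>1$. As $r\to0$ we have $\sigma\to0$ and $r_2\to1$, so $\ell\to\infty$.

*Step 3: the admissible values of $r$.* The distances belong to a point off the axis exactly when $\sigma<2r_1r_2$, that is, when $\alpha\beta=9ab>1$. This means $8p>1$ and $q>9p/(8p-1)$. Substituting $9p/(8p-1)$ in the left side of (7) turns the condition into

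$$4r\,|r^3-2|<8-r^3 .$$

Equality corresponds to a point on the axis. For $r^3\le2$ the inequality follows from $4r\le r^4+3$. For $r^3>2$ it is equivalent to $r<r_*$.

Thus each $r\in(0,r_*)$ gives a symmetric pair of non-collinear points. At $r=r_*$ we have $r_2=r_1+1$, so the point is $L_2$, and (6) gives $\ell(r_*)=\lambda_2$. This is the only degenerate collinear point.

*Step 4: the shape of $\ell$.* Logarithmic differentiation of (6) gives

$$\begin{pmatrix}\alpha-5&\beta+3b&-b\\ \alpha+3a&\beta-5&1\end{pmatrix}
\begin{pmatrix}d\log r_1\\ d\log r_2\\ d\log\lambda\end{pmatrix}=0.\tag{9}$$

The minor of the last two columns is $b\,(3\kappa(1+b)-2)>0$. The minor of the first two is

$$\Delta=15-\frac{10}\sigma-9ab\left(1+\kappa+\frac1\kappa\right).$$

So $\ell'$ is a positive multiple of $\Delta$, and a non-collinear point is degenerate exactly when $\Delta=0$.

We have $\sigma'>0$. Indeed, $R'/r=250r^8-112r^5+180r^3-128r^2+72$ is clearly positive for $r\ge1$. For $r\le1$ it is at least $68r^3-128r^2+72\ge12$.

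Suppose $1\le r\le r_*$, so that $1/3<p\le1$ and $\sigma\ge14/9$. At $q=7/3$ the left side of (7) equals $\frac{14}9(1-p)+(1+p)(p-p^{5/3})\ge0$. Therefore $q\le7/3$, $ab\le2/7$ and $1<\kappa\le7/4$. It follows that

$$\Delta\ge15-\frac{45}7-\frac{18}7\cdot\frac{93}{28}=\frac3{98}>0 .$$

Suppose now $r\le1$, so that $p\ge1$. At the root, $p$ times the $p$-derivative of the left side of (8) equals $\frac53\kappa-\kappa^2-\frac23p^{5/3}$. This is negative because $\kappa>1$. Since $\kappa$ is the larger root, it increases with $p$. So do $a$, $b$ and $1/\sigma$. Hence $d\Delta/dr>0$ on $(0,1]$, and $\Delta\to-\infty$ as $r\to0$.

Consequently $\ell$ has exactly one critical point $r_0$ in $(0,r_*]$, with $r_0<1$ and $\ell''(r_0)>0$. The function $\ell$ decreases from $\infty$ to $\lambda_1$ and then increases to $\lambda_2$. The count and the non-degeneracy follow.

*Step 5: the fold.* The matrix in (9) has rank two. So at $r_0$ the Hessian has rank one and $k_2\neq0$. Let $z(r)$ be the curve of equilibrium points. Since $\ell'(r_0)=0$, the non-zero vector $z'(r_0)$ is parallel to $e$. Differentiate $\nabla U(z(r);\ell(r))=0$ twice at $r_0$ and take the component along $e$. This gives $2k_1|z'(r_0)|^2=k_2\ell''(r_0)$, which proves (5). ∎

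## 4. The Newton-Raphson basins of attraction

The Newton-Raphson scheme iterates the map $N(z)=z-H(z)^{-1}\nabla U(z)$. It is defined away from the primaries and from the set $\Sigma=\{\det H=0\}$. The basin $B(L)$ consists of the points whose orbits converge to $L$.

We write $\mathcal D$ for the set of points whose orbits are **defined for all time and do not converge**. Points at which the scheme merely breaks down are not counted in $\mathcal D$.

A *focal point* is a point of $\Sigma$ at which $\operatorname{adj}(H)\nabla U=0$. Let $Z$ be the set of focal points. We use the following facts.

**(a)** If $L$ is non-degenerate, then $B(L)$ is open, and a given point of $B(L)$ remains in the basin under small changes of $\lambda$. Also, $\nabla U(z_n)=H(z_n)(z_n-z_{n+1})$ along an orbit. So the limit of a convergent orbit is an equilibrium point or a primary.

**(b)** As $|z|\to\infty$, $H$ tends to the identity, and $N(z)=H^{-1}(D^2W\,z-\nabla W)=O(|z|^{-2})$.

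**(c)** $|N(z)|\to\infty$ as $z$ approaches a point of $\Sigma\setminus Z$.

**(d)** Near $P_i$, in polar coordinates, the leading term of $U$ is $m_ic_i\cos\vartheta/r_i^2$. Its Hessian has determinant $-9m_i^2c_i^2(1+\cos^2\vartheta)/r_i^8$. Hence $\det H<0$ near $P_i$, and $N(z)-z=O(r_i)$.

**(e)** On the axis, where $g'\ne0,3$, we have $N(x,0)=(\phi(x),0)$ with $\phi=x-g/g'$. By (3),

$$DN(x,0)=\operatorname{diag}\left(\frac{gg''}{g'^2},\ \frac{gg''}{g'(g'-3)}\right).\tag{10}$$

We also need Eilenberg's inequality [16, Theorem 7.7]. Let $\mathcal H^s$ denote Hausdorff measure. If $K\subset\mathbb R^2$, $\psi:K\to\mathbb R$ is Lipschitz and $0\le d\le1$, then

$$\int^*\mathcal H^d\big(K\cap\psi^{-1}(t)\big)\,dt\le C\operatorname{Lip}(\psi)\,\mathcal H^{1+d}(K).\tag{11}$$

### 4.1. Distant initial conditions

**Theorem 2.** *(i) For every $\lambda\ge1/2000$ we have $N(I)\subset I\subset B(L_1)$, and $B(L_1)$ contains the exterior of a disc. All other basins are therefore bounded.*

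*(ii) For all sufficiently small $\lambda>0$, the basin $B(L_2)$ contains the exterior of a disc, and $B(L_1)$ is bounded.*

**Proof.** By (a) and (b), if the basin of a non-degenerate point contains the origin, then it contains the exterior of a disc.

(i) On $I$ we have $g'<0$, so $\det H<0$ by (3). The conditions $\phi(x)<1/2$ and $\phi(x)>-1/2$ are equivalent to $g+r_1g'<0$ and $g-r_2g'>0$. With $t=r_2=1-r_1$, Eq. (2) gives

$$g+r_1g'=\frac12-\frac{1+3r_2}{r_1^3}-\frac{3\lambda r_1^2}{r_2^4},\qquad
g-r_2g'=\frac{3t^2}{(1-t)^4}+\lambda\frac{4-3t}{t^3}-\frac12 .$$

The first expression is negative. For the second it suffices to show that the convex function

$$E(t)=\frac{3t^2}{(1-t)^4}+\frac{4-3t}{2000\,t^3}$$

exceeds $1/2$ on $(0,1)$. Substitution gives

$$E(0.19)>0.5016,\quad -0.28<E'(0.19)<0,\quad E(0.2)>0.5054,\quad 0<E'(0.2)<1.02 .$$

The tangent at $0.19$ shows that $E>0.5002$ for $t\le0.195$. The tangent at $0.2$ shows that $E>0.5003$ for $t\ge0.195$. Thus $N(I)\subset I$.

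By (2), $g''$ decreases on $I$. So $g$ is convex to the left of $L_1$ or concave to the right of it. Consider the first case; the second is symmetric. An orbit that reaches the left of $L_1$ then increases to $L_1$, by convexity. An orbit that always stays to the right is decreasing, so it also converges to $L_1$. Hence $I\subset B(L_1)$.

(ii) Take $\lambda=0$. For $x<1/2$, in the variable $t=x+1/2$, the map $\phi$ is

$$t\longmapsto\frac{6t^2-(1-t)^4}{2\,[1+2t-(1-t)^4]} .$$

The orbit of the origin begins with the rational numbers

$$t=\tfrac12,\quad \tfrac{23}{62},\quad 0.21103\ldots,\quad -0.0581\ldots,\quad 1.66\ldots$$

At the first four points $g'<1$ and $g'\ne0$, so $H$ is invertible. The fifth point lies between $P_1$ and $L_2$.

On that interval $g$ is concave. At $L_2$ the equation $g=0$ gives $g'=1+(2x^2+2x)/(x^2-\frac14)>3$. So $g'>3$ on the whole interval, and the orbit increases to the non-degenerate point $L_2$. The orbit stays away from $P_2$, so the conclusion persists for small $\lambda>0$. ∎

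### 4.2. The case $\lambda<\lambda_1$ (three equilibrium points)

Paper I observed that non-converging points become more frequent as $\lambda$ approaches $\lambda_1$. In this limit they attain full dimension.

**Theorem 3.** *We have*

$$\lim_{\lambda\uparrow\lambda_1}\ \dim_H\big(\mathcal D\cap\partial B(L_1)\big)=2 .$$

**Proof.** *Step 1: rescaling.* Let $A$ be a non-collinear equilibrium point for $\lambda=\lambda_1$. Let $e,f$ be orthonormal eigenvectors of $H(A)$, with eigenvalues $0$ and $h\ne0$. By (5), for $\lambda<\lambda_1$ we can put

$$\delta=\sqrt{k_2(\lambda_1-\lambda)/k_1},\qquad z=A+\delta S\,e+\delta^2(V+V_0)f .$$

For suitable constants $V_0$ and $\gamma$, Taylor's formula gives

$$\frac{e\cdot\nabla U}{k_1\delta^2}=S^2+1+O(\delta),\qquad
\frac{f\cdot\nabla U}{h\delta^2}=V+\gamma(S^2+1)+O(\delta).$$

The errors are $O(\delta)$ in the $C^2$ norm on compact sets.

The Newton-Raphson scheme commutes with affine changes of variable. It is also unaffected by constant invertible linear combinations of the equations. So in the new variables $N$ is the Newton-Raphson map of the system

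$$(S^2+1,\ V)+O(\delta).\tag{12}$$

As $\delta\to0$, it converges in $C^1$ on compact subsets of $\{S\ne0\}$ to the map $(S,V)\mapsto\big((S^2-1)/(2S),\,0\big)$. The classical substitution $S=\cot\pi\theta$ turns this limit into

$$(\theta,V)\mapsto(2\theta \bmod 1,\ 0).$$

We work in the coordinates $(\theta,V)$. Let $Q=[\frac14,\frac34]\times[-1,1]$. We say that a path *crosses* a rectangle if it lies in it and joins its vertical sides.

*Step 2: for small $\delta$, every path crossing $Q$ meets $B(L_1)$.* The Jacobian determinant of (12) is $2S+O(\delta)$. It has opposite signs on the vertical sides of $Q$, so the path meets $\Sigma$.

The adjugate of the Jacobian, applied to (12), has first component $S^2+1+O(\delta)$. Hence $Q$ contains no focal point. By (c) and Theorem 2, the points of the path just before its first meeting with $\Sigma$ lie in $B(L_1)$.

*Step 3: a horseshoe.* Fix an integer $\nu\ge2$. The rectangle $Q$ contains the $2^{\nu-1}$ rectangles

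$$Q_j=\left[\frac{j+1/8}{2^\nu},\ \frac{j+7/8}{2^\nu}\right]\times[-1,1],\qquad 2^{\nu-2}\le j<3\cdot2^{\nu-2}.$$

Their mutual distances are at least $2^{-\nu-2}$. On $Q_j$ the first $\nu$ steps of the limit map meet no singularity, and their composition is $(2^\nu\theta-j,0)$.

So for all small $\delta$ the map $T=N^\nu$ has the following properties on each $Q_j$:

- It has Lipschitz constant at most $2^{\nu+1}$.
- It takes values in $|V|<1$.
- It sends the left side into $\theta<1/4$ and the right side into $\theta>3/4$.

Thus, for each $j$, every path crossing $Q$ has a subpath in $Q_j$ whose image under $T$ crosses $Q$.

Take a horizontal segment crossing $Q$ and any sequence of indices $j_0,j_1,\ldots$ By induction there are nested compact subsegments $J_n$ such that $T^i(J_n)\subset Q_{j_i}$ for $i<n$ and $T^n(J_n)$ crosses $Q$. By Step 2, each $J_n$ contains a point of $B(L_1)$.

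Let $z$ be an accumulation point of these points. Then $T^n(z)\in Q_{j_n}$ for all $n$. The orbit of $z$ stays in a compact set on which (12) does not vanish, so $z\in\mathcal D$ by (a). Therefore $z$ belongs to $K=Q\cap\mathcal D\cap\partial B(L_1)$.

*Step 4: dimension.* Suppose the sequences of two such points $z,z'$ first differ at place $n$. Then

$$2^{-\nu-2}\le2^{(\nu+1)n}|z-z'|.$$

Read each sequence as the expansion of a number in $[0,1]$ in base $2^{\nu-1}$. The two numbers differ by at most $2^{-(\nu-1)n}$. So a subset of each horizontal slice of $K$ is mapped onto $[0,1]$ by a Hölder map of exponent $d=(\nu-1)/(\nu+1)$.

Every slice therefore has positive $\mathcal H^d$ measure. By (11) with $\psi=V$, we get $\dim_HK\ge1+d$ for all small $\delta$. Since $\nu$ was arbitrary, the theorem follows. ∎

Only the assertion about $\partial B(L_1)$ used the particular potential. The same proof gives $\dim_H\mathcal D\to2$ for any smooth family of planar potentials at a fold satisfying (5).

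### 4.3. The case $\lambda>\lambda_2$ (five equilibrium points)

**Theorem 4.** *For every $k\ge2$ there is an open interval of ratios $\lambda$ in $(1215,2900)$ for which $N$ has an attracting cycle of minimal period $k$. For these ratios $\mathcal D$ has non-empty interior.*

**Proof.** By (10), $DN$ vanishes at a zero of $g''$ where $H$ is invertible. We make such a point periodic.

*Step 1: the parameter.* For $0<\rho\le1/2$ put

$$\xi=\tfrac12+\rho,\qquad Y=\frac1{(1-\rho)\rho^5},\qquad \lambda=\Lambda(\rho):=(2+\rho)(1+\rho)^5\,Y .$$

Then (2) gives

$$g''(\xi)=0,\qquad g'(\xi)=1+(4\rho^2+4\rho-2)Y,\qquad g(\xi)=\xi-G,$$

where $G=2\rho(1+\rho)(1+2\rho)Y$. Since

$$\frac{\Lambda'}\Lambda=\frac1{2+\rho}+\frac1{1-\rho}-\frac5{\rho(1+\rho)}<0,$$

we have $g''<0$ on $(1/2,\xi)$.

The sign of $g'(\xi)-3$ is that of the increasing function $2\rho^2+2\rho-1-(1-\rho)\rho^5$. This function vanishes at some $\rho_0\in(0.36,0.37)$. From now on let $\rho_0\le\rho\le1/2$. Then $1215\le\lambda<\Lambda(0.36)<2900$, and $g'\ge3$ on $(1/2,\xi]$, with strict inequality if $\rho>\rho_0$.

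On $(1/2,\xi]$ we also have $g<0$. So $\phi$ is increasing there, with $\phi(x)>x$ and $\phi(x)\to1/2$ as $x\to1/2$. Hence there are unique points

$$\xi=\xi_0>\xi_1>\xi_2>\cdots>\tfrac12,\qquad \phi(\xi_{j+1})=\xi_j ,$$

and they depend continuously on $\rho$.

*Step 2: the second image of $\xi$.* Let $X=\phi(\xi)=\xi+(G-\xi)/g'(\xi)$. We have $Y\ge64$, $G\ge\frac{40}{27}Y$ and $g'(\xi)\le1+Y$. Therefore $X>\xi+1>3/2$. In particular $g'(X)>0$, and $\phi(X)$ is continuous in $\rho$.

At $\rho=1/2$ we find $X=256/65$ and $g(X)<4-1215\cdot3/4.5^3<0$. So $\phi(X)>X>1$.

At $\rho=\rho_0$ we have $X>G/3>31$. With $r_1,r_2$ evaluated at $X$, Eq. (2) gives

$$g'(X)\left(\phi(X)-\tfrac12\right)=\frac{1+3r_2}{r_1^3}+\frac{3\lambda r_1^2}{r_2^4}-\frac12 .$$

The first term is below $0.01$. The second is below

$$\frac{27\lambda}{G^2}=\frac{27(2+\rho)(1+\rho)^3(1-\rho)\rho^3}{4(1+2\rho)^2}
<\frac{27\cdot2.37\cdot1.37^3\cdot0.64\cdot0.37^3}{4\cdot1.72^2}<0.46 .$$

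So $\phi(X)<1/2$.

*Step 3: the cycle.* Since $1/2<\xi_{k-2}\le1$, the intermediate value theorem gives $\rho\in(\rho_0,1/2)$ with $\phi(X)=\xi_{k-2}$. Then $\xi$ has minimal period $k$ under $\phi$.

At the points $\xi_j$ we have $g'>3$. At $X$ we have $g'\neq3$, since otherwise $g(X)<X$ would give $\phi(X)>2X/3>1$. So $H$ is invertible along the cycle, which is therefore a cycle of the planar map $N$.

By (10), $DN^k(\xi,0)=0$. The cycle is attracting, and by the implicit function theorem it persists for nearby $\lambda$. ∎

### 4.4. An overview: all $\lambda\ge1/2000$

Finally we show that the scheme is chaotic throughout this range, whatever the number of equilibrium points. We first control its singularities.

**Lemma.** *For every $\lambda>0$ the set $Z$ is finite. For each $w\neq0$, the equation $H(z)(z-w)=\nabla U(z)$ has finitely many solutions.*

**Proof.** Put $u=x+iy$, $v=x-iy$, $u_i=u-c_i$ and $v_i=v-c_i$, so that $r_i^2=u_iv_i$. Then

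$$U=\frac{uv}2+W,\qquad W=\sum_i\frac{m_i}{r_i}\left(1+\frac{c_i}{2u_i}+\frac{c_i}{2v_i}\right).$$

A focal point satisfies

$$U_{uv}^2=U_{uu}U_{vv},\qquad U_uU_{vv}=U_vU_{uv}.\tag{13}$$

With $w$ regarded as a complex number, the equation in the lemma becomes

$$\begin{aligned}
W_{uu}(u-w)+W_{uv}(v-\bar w)-W_u&=\bar w/2,\\
W_{uv}(u-w)+W_{vv}(v-\bar w)-W_v&=w/2 .
\end{aligned}\tag{14}$$

Both sets in the lemma are semialgebraic. If one of them is infinite, it contains an arc of an irreducible algebraic curve in the variables $x,y,r_1,r_2$. On the compact Riemann surface of this curve, $u,v,r_1,r_2$ are meromorphic, and (13) or (14) holds identically. Neither $u$ nor $v$ is constant, because $v=\bar u$ on the arc. We approach a pole of $u$ and derive a contradiction.

*Case 1: $v$ tends to neither $c_1$ nor $c_2$.* Then

$$\partial_u^k\partial_v^lW=O\big(|u|^{-k-1/2}(1+|v|)^{-l}\big).$$

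In the limit, the first equation of (13) gives $1/4=0$, and the first equation of (14) gives $w=0$. Both are impossible.

*Case 2: $v\to c_j$.* Write $s=u_j\to\infty$, $t=v_j\to0$ and $M=m_jc_j/(2r_jt)$. This term is proportional to $s^{-1/2}t^{-3/2}$ and dominates $W$ and its derivatives:

$$W_u\sim-\frac M{2s},\quad W_v\sim-\frac{3M}{2t},\quad W_{uu}\sim\frac{3M}{4s^2},\quad W_{uv}\sim\frac{3M}{4st},\quad W_{vv}\sim\frac{15M}{4t^2}.$$

Suppose (13) holds, and put $\mu=M/(st)$. Its first equation reads

$$\left(\tfrac12+\left(\tfrac34+o(1)\right)\mu\right)^2=\left(\tfrac{45}{16}+o(1)\right)\mu^2 .$$

So $\mu$ has a finite non-zero limit. Then $U_u\to c_j/2\ne0$, and $U_{vv}$ has exact order $s/t$, whereas $U_vU_{uv}=O(s)$. This contradicts the second equation of (13).

Suppose (14) holds. The left side of its second equation is asymptotic to $\frac{15}4(c_j-\bar w)M/t^2$ if $\bar w\ne c_j$, and to $6M/t$ otherwise. In both cases $M/t$ must be bounded. The left side of the first equation is then $O(M/(st))\to0$, which forces $w=0$. ∎

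**Theorem 5.** *Let $\lambda\ge1/2000$. All but countably many rays from the origin have the following property. For every sequence of signs $\omega_0,\omega_1,\ldots$ with infinitely many plus signs, the ray contains a point $z\in\partial B(L_1)$ whose orbit is defined for all time and satisfies*

$$\operatorname{sgn}\det H(N^nz)=\omega_n\qquad(n\ge0).$$

*Consequently $\partial B(L_1)$ is not a countable union of sets of finite length. If $\lambda\notin\{\lambda_1,\lambda_2\}$, the same is true of $\mathcal D\cap\partial B(L_1)$.*

**Proof.** *Step 1: extension of $N$.* By (b), (c) and (d), $N$ extends continuously to the sphere with $Z$ removed, if we set

$$N(P_i)=P_i,\qquad N(\Sigma\setminus Z)=\infty,\qquad N(\infty)=0 .$$

The complement of $\Sigma$ in the sphere is the disjoint union of the open sets

$$\Omega_-=\{\det H<0\}\cup\{P_1,P_2\},\qquad \Omega_+=\{\det H>0\}\cup\{\infty\}.$$

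By Theorem 2, $N(I)\subset I\subset\Omega_-$. So the orbits of $0$, of $\infty$, of the primaries and of the points of $\Sigma\setminus Z$ never reach $Z$. By the Lemma, only countably many points ever reach $Z$. Fix a ray that avoids them, and include its endpoint $\infty$. Every iterate of $N$ is continuous on this ray.

*Step 2: doubling of paths.* Suppose $J$ is a compact arc of the ray, with one end sent by $N^n$ into $I$ and the other to $\infty$. The path $N^n|_J$ must meet $\Sigma$. Let $J^-$ run from the first end to the nearest meeting with $\Sigma$. Let $J^+$ do the same from the second end. Then $N^n(J^\pm)\subset\Omega_\pm\cup\Sigma$, and the interior of $J^\pm$ is sent into $\Omega_\pm$.

Now $N(I)\subset I$, $N(\Sigma\setminus Z)=\infty$ and $N(\infty)=0\in I$. So $N^{n+1}$ sends one end of each of $J^-$ and $J^+$ into $I$, and the other end to $\infty$. We may therefore start with the whole ray $J_0$ and define $J_{n+1}=J_n^{\omega_n}$.

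*Step 3: the point $z$.* Choose $\zeta_n$ in the interior of $J_n$, so close to the appropriate end that $N^n\zeta_n\in B(L_1)$. Its earlier iterates avoid $\Sigma$, hence also $\infty$. They also avoid the primaries, which are fixed. So $\zeta_n\in B(L_1)$.

Let $z$ be an accumulation point of the $\zeta_n$. Then $N^nz\in\Omega_{\omega_n}\cup\Sigma$ for all $n$. If the orbit of $z$ met $\Sigma$, $\infty$, a primary or $B(L_1)$, it would eventually remain in $\Omega_-$. This is impossible, because there are infinitely many plus signs. So $z$ has an ordinary orbit with the prescribed signs, and $z\in\partial B(L_1)$.

If both signs occur infinitely often, a limit of this orbit would lie on $\Sigma$. By (a) it would be a degenerate equilibrium point. By Theorem 1, therefore, $z\in\mathcal D$ whenever $\lambda\notin\{\lambda_1,\lambda_2\}$.

*Step 4: length.* Different sequences give different points. So the sets in question meet almost every ray in uncountably many points. They also avoid a neighbourhood of the origin. Apply (11) with $d=0$ and $\psi$ the polar angle in the upper half-plane. It shows that a countable union of sets of finite length there meets almost every ray in a countable set. This proves the last two assertions. ∎

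## 5. Concluding remarks

The numerical picture of Paper I can now be stated as follows.

1. The equilibrium points are classified for all $\lambda>0$. At the two critical ratios there are five of them, rather than seven.
2. For every $\lambda\ge1/2000$, which includes all ratios tabulated in Paper I, $B(L_1)$ is the only unbounded basin. For small $\lambda$ that role passes to $B(L_2)$.
3. For every $\lambda\ge1/2000$, the boundary of $B(L_1)$ cannot be covered by countably many curves of finite length. Its Hausdorff dimension tends to $2$ as $\lambda\uparrow\lambda_1$.
4. Non-converging orbits are not confined to $\lambda<\lambda_1$. There are uncountably many for every non-critical $\lambda\ge1/2000$, although a grid may miss them. For suitable larger ratios they fill open sets, with attracting cycles of any prescribed period $k\ge2$.

## 6. Future work

Three questions remain open. First, we have proved $\dim_H\partial B(L_1)>1$ only on an interval to the left of $\lambda_1$. To extend this to the range of Theorem 5, one would need to control how closely orbits approach the focal points. Second, we have not shown that the sets constructed here also lie on the boundary of another basin, as the Wada property would require. Third, the ratios in Theorem 4 are larger than those scanned in Paper I, and we do not know whether attracting cycles occur for $\lambda_1\le\lambda\le20$.
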